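\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}

\title[Diffusion for chaotic plane sections: a short proof]{A short proof of the diffusion estimates for chaotic plane sections of 3-periodic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Avila, Hubert and Skripchenko proved that, for almost every parameter in the Rauzy gasket, the chaotic plane sections of the associated triply periodic surface have diffusion rate strictly between $\frac12$ and $1$. We give a short self-contained proof, including the construction of the measure of maximal entropy. The sections are described by two involutions of a circle. The upper estimate comes from a cancellation in one $3\times3$ matrix, and the lower estimate from the information that a random direction carries about four consecutive steps of the renormalization.
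\end{abstract}

\maketitle

\section{Introduction}
\subsection{Historical background and main result}
Cutting a triply periodic surface in $\R^3$ by parallel planes produces curves that model the motion of electrons in a metal under a magnetic field. Novikov \cite{N} asked how these curves behave at infinity. By the work of Zorich \cite{Z1} and Dynnikov \cite{D1}, a typical curve is closed or stays in a strip. Dynnikov also found exceptions, called \emph{chaotic}. One family of them lives on surfaces $\hat M(a,b,c)$ whose parameters run over the \emph{Rauzy gasket} \cite{AS,DD,D2}. This is the set of non-negative triples with $a+b+c=1$ in which the two smaller entries can be subtracted from the largest indefinitely without producing a negative number.

Order the entries so that $a\ge b\ge c$. The \emph{generating algorithm} of the gasket replaces $a$ by its remainder modulo $b+c$, then sorts and rescales. Each step records a quotient $m\ge1$ and one of two reorderings. The algorithm is therefore coded by the shift $\sigma$ on the space $\Omega$ of sequences $\omega=\omega_1\omega_2\dots$ in an alphabet $\{A_m,B_m:m\ge1\}$. We write $[w]$ for the cylinder of a word $w$.

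\begin{definition}
A $\sigma$-invariant probability measure $\mu$ is \emph{admissible} if every cylinder has positive mass, the logarithm of the first quotient is integrable, and there is $K\ge1$ such that
\begin{equation}\label{qb}
K^{-1}\mu[v]\mu[w]\le\mu[vw]\le K\mu[v]\mu[w]\qquad\text{for all words }v,w.
\end{equation}
\end{definition}

Our aim is a new proof of the main theorem of Avila, Hubert and Skripchenko \cite{AHS}, in the following form.

\begin{theorem}\label{main}
(a) The suspension flow of the generating algorithm has a unique measure of maximal entropy. The corresponding invariant probability measure on the Rauzy gasket is admissible.

(b) For every admissible $\mu$ there is $\theta\in(\frac12,1)$ with the following property. For $\mu$-almost every $(a,b,c)$, every regular trajectory $(x_t)$ of $\hat M(a,b,c)$, with any starting point $x=x_0$, satisfies
$$\limsup_{t\to\infty}\frac{\log d(x,x_t)}{\log t}=\theta,$$
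where $d$ is the Euclidean distance.
\end{theorem}

\begin{remark}
Choosing the letters independently, with probability $2^{-m-1}$ for each of $A_m$ and $B_m$, gives an admissible measure. Thus (b) alone already provides an invariant measure for which the rate lies in $(\frac12,1)$.
\end{remark}

The proof in \cite{AHS} uses band complexes, an exponential tail estimate from \cite{AHS1}, Sarig's thermodynamic formalism \cite{Sa}, the Oseledets theorem, the Pisot theorem of Avila and Delecroix \cite{AD}, and the Galois form \cite{MMY} of the Avila--Viana simplicity criterion \cite{AV}. We use none of these. Our external tools are the ergodic theorems of Birkhoff and Kingman, Abramov's formula, and basic properties of mutual information.

Several ideas below come from earlier work. The plan of expressing $\theta$ as a ratio of Lyapunov exponents is that of \cite{AHS}, and the decomposition of orbits into towers is Zorich's \cite{Z2}. The circle maps and their induction are due to Arnoux and Rauzy \cite{AR}, following \cite{AY}; a version on three intervals, close to ours, is studied in \cite{ACFH}. Dynnikov, Hubert and Skripchenko \cite{DHS} proved that these maps and the chaotic sections define the same foliations. We check this directly, since we must keep track of positions in space. The construction of the measure is the standard one for almost multiplicative weights (see \cite{IY}, and \cite{Fo} for another treatment of the gasket). Bounding a gap between exponents from below by an entropy goes back to Furstenberg \cite{Fu} and Ledrappier \cite{Led}; the formulation by mutual information appears in \cite{Les}, and a non-stationary version in \cite{BDQ}. The shortcuts particular to this note are the entrywise comparison of Lemma \ref{cancel}, the displacement formula of Lemma \ref{towers}, and the finite test in Proposition \ref{gap}.

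\subsection{Organization of the paper}
In Section \ref{s2} we compute a return map for the sections, and in Section \ref{s3} we renormalize it. Section \ref{s4} proves part (a) of Theorem \ref{main}. Section \ref{s5} expresses the diffusion rate through two Lyapunov exponents, and Section \ref{s6} compares these exponents and proves part (b).

Throughout, $|\cdot|$ is the $\ell^1$ norm and $\|\cdot\|$ is the associated operator norm, that is, the largest $\ell^1$ norm of a column. We write $f\asymp g$ when $f=O(g)$ and $g=O(f)$.

\section{Novikov's problem and Arnoux--Rauzy maps}\label{s2}
This section reduces the diffusion rate to a question about a map of the circle.

\subsection{Dynnikov's model}
We use the model of \cite{AHS}, which comes from \cite{D2}. Let $\lambda=(a,b,c)$ with $a>b>c>0$ and $a+b+c=1$. Put
\begin{gather*}
P_1=[0,1]\times[0,1+c],\qquad P_2=[\tfrac15,\tfrac25]\times[0,c],\\
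P_3=[\tfrac35,\tfrac45]\times[a,a+c],\qquad P_4=[\tfrac15,\tfrac25]\times[a+b,1].
\end{gather*}
Let $\Lambda$ be the lattice generated by $(1,-b-c,0)$, $(1,a+c,0)$ and $(0,a+b,1)$. The surface $\hat M$ is the union of the $\Lambda$-translates of the two sheets
$$(P_1\setminus(P_2\cup P_3))\times\{\tfrac14\},\qquad (P_1\setminus(P_3\cup P_4))\times\{\tfrac34\},$$
called \emph{lower} and \emph{upper}, and of the three tubes
$$\partial P_2\times[0,\tfrac14],\qquad\partial P_3\times[\tfrac14,\tfrac34],\qquad\partial P_4\times[\tfrac34,1].$$
We denote the coordinates by $z_1,z_2,z_3$ and cut by the planes $z_2=\mathrm{const}$. A \emph{trajectory} $(x_t)_{t\ge0}$ runs at unit speed along such a section. It is \emph{regular} if it avoids the faces of the tubes that are parallel to these planes; those faces are the singularities of the foliation. Outside countably many planes, all trajectories are regular.

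\subsection{The return map}
All intervals below are closed on the left and open on the right.

\begin{definition}
Cut a circle $\cC$ into arcs $I_1,I_2,I_3$ of lengths $2a,2b,2c$, in either cyclic order. Let $\phi$ exchange the two halves of each arc by translations, and let $\rho$ be the half-turn of $\cC$. The \emph{Arnoux--Rauzy map} with parameters $(a,b,c)$ is $T=\rho\phi$.
\end{definition}

Since $\phi$ and $\rho$ are involutions, $T^{-1}=\rho T\rho$. We take $\cC=\R/2\Z$, identified with $[0,2)$, and
$$I_1=[c-a,a+c),\qquad I_2=[a+c,1+b),\qquad I_3=[1+b,1+b+2c).$$
Define $\gamma:\cC\to\hat M$ by $\gamma(y)=(0,y,\frac14)$ for $y<1$ and $\gamma(y)=(-\frac12,y,\frac34)$ for $y\ge1$.

\begin{lemma}\label{return}
Every regular trajectory meets $\gamma(\cC)+\Lambda$, at time intervals bounded away from $0$ and $\infty$. The successive points of $\cC$ so obtained form an orbit of $T$ or of $T^{-1}$.
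\end{lemma}

\begin{proof}
A trajectory that hits a tube follows it to a sheet of the other kind and reverses its direction. So, after reversing time if necessary, $z_1$ increases on lower sheets and decreases on upper ones.

We work modulo $\Lambda$, which contains $(0,1+c,0)$. For $s$ modulo $1+c$ put $L(s)=(0,s,\frac14)$ and $U(s)=(\frac12,s,\frac34)$. Leaving the fundamental domain through $z_1=1$ adds $b+c$ to $s$, and leaving it through $z_3=0$ adds $a+b$. Hence the first return map to these two curves is
\begin{align*}
L(s)&\mapsto\begin{cases}
U(s+a-c)&\text{if }s\in[0,c)\quad(\text{down the tube }P_2),\\
U(s)&\text{if }s\in[a,a+c)\quad(\text{up }P_3),\\
L(s+b+c)&\text{otherwise,}
\end{cases}\\
U(s)&\mapsto\begin{cases}
L(s-a+c)&\text{if }s\in[a+b,1)\quad(\text{up }P_4),\\
L(s)&\text{if }s\in[1,1+c)\quad(\text{down }P_3\text{ in the next cell}),\\
U(s-b-c)&\text{otherwise.}
\end{cases}
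\end{align*}
These paths cover all regular trajectories, and their lengths are bounded away from $0$ and $\infty$.

Now $\gamma(y)=L(y)$ for $y<1$, and $\gamma(y)=U(s)$ with $s=y-b-c$ for $y\ge1$. Thus $\gamma$ omits only $L([1,1+c))$ and $U([a-c,a))$, and the rules above give
$$\begin{array}{l|l|l}
y\text{ in}&\text{path}&\text{next point of }\cC\\ \hline
{[0,c)}&L(y)\to U(y+a-c)\to U(y+2a)&y+1+a\\
{[c,a)}&L(y)\to L(y+b+c)&y+1-a\\
{[a,a+c)}&L(y)\to U(y)&y+1-a\\
{[a+c,1)}&L(y)\to L(y-a-c)&y-1+b\\
{[1,1+b)}&U(s)\to U(s+a+c)&y+1-b\\
{[1+b,1+b+c)}&U(s)\to L(s-a+c)&y-1+c\\
{[1+b+c,1+b+2c)}&U(s)\to L(s)\to L(s-a-c)&y-1-c\\
{[1+b+2c,2)}&U(s)\to U(s-b-c)&y-1+a
\end{array}$$
The last column is $T(y)$. The omitted points are the middle points in the first and seventh rows.
\end{proof}

Suppose that $a,b,c$ are rationally independent. If $y,y'\in[0,2)$ and $y'-y=k\cdot\lambda$ with $k\in\Z^3$, put $D(y,y')=|k|$. This distance is defined between any two points of an orbit of the group generated by $\phi$ and $\rho$, and $D(y,\rho y)=3$.

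\begin{corollary}\label{dist}
For each regular trajectory there is $y\in\cC$ such that, for large $t$,
$$1+d(x,x_t)\asymp1+D(y,T^jy),$$
where $j\asymp t$ counts the returns to $\gamma(\cC)+\Lambda$ before time $t$.
\end{corollary}

\begin{proof}
If the trajectory passes through $\gamma(y)+v$ and $\gamma(y')+v'$ with $v,v'\in\Lambda$, then $z_2(v'-v)=y-y'$. The homomorphism $z_2:\Lambda\to\Z a+\Z b+\Z c$ is injective, so $|v'-v|\asymp D(y,y')$. Apply Lemma \ref{return}. For an orbit of $T^{-1}=\rho T\rho$, replace $y$ by $\rho y$.
\end{proof}

\section{Symbolic dynamics}\label{s3}
We now show that a product of matrices gives the return times of the induced maps, and that its inverse gives their displacements.

\subsection{The cocycle}
We identify the letters with the following matrices of determinant $\pm1$:
$$A_m=\begin{pmatrix}m&1&m\\1&0&0\\0&0&1\end{pmatrix},\qquad
B_m=\begin{pmatrix}m&m&1\\1&0&0\\0&1&0\end{pmatrix}.$$
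Their inverses are
\begin{equation}\label{inv}
\begin{aligned}
A_m^{-1}p&=(p_2,\ p_1-m(p_2+p_3),\ p_3),\\
B_m^{-1}p&=(p_2,\ p_3,\ p_1-m(p_2+p_3)).
\end{aligned}
\end{equation}
All four matrices have norm $m+1$. For a word $w$, let $R_w$ be the product of its letters from left to right. For $\omega\in\Omega$, write $R_n=R_{\omega_1\dots\omega_n}$. Call $p\in\R^3$ \emph{sorted} if $p_1\ge p_2\ge p_3\ge0$. Each letter maps sorted vectors to sorted vectors and multiplies their norm by at least $\frac43$, since it adds at least $p_1$ to $|p|$.

\begin{lemma}\label{norms}
For all words $v,w$ and all sorted $p$,
$$|R_wp|\ge\tfrac16\|R_w\|\,|p|,\qquad\|R_{vw}\|\ge\tfrac1{12}\|R_v\|\,\|R_w\|.$$
Moreover, every column sum of $R_{n+1}$ is at least $\frac12\|R_n\|$.
\end{lemma}

\begin{proof}
Let $\tau_1,\tau_2,\tau_3$ be the column sums of $R_w$. Appending $A_m$ to $w$ replaces them by $m\tau_1+\tau_2,\ \tau_1,\ m\tau_1+\tau_3$. Appending $B_m$ does the same with the last two exchanged. By induction they satisfy the triangle inequalities, and hence $\tau_1\ge\frac12\|R_w\|$ (compare \cite[Lemma 7]{CFM}). This proves the last claim, and the first because $p_1\ge|p|/3$. For the second, apply the first to $R_v$ and the first column of $R_w$.
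\end{proof}

\begin{lemma}\label{cancel}
If $w$ contains $k$ disjoint copies of the word $B_1^6$, then $\|R_w^{-1}\|=O(2^{-k}\|R_w\|)$.
\end{lemma}

\begin{proof}
Let $Q$ be the matrix with zeros on the diagonal and ones elsewhere. For a letter $M$, let $M^*$ be obtained from $M^{-1}$ by taking absolute values of the entries. From \eqref{inv} one checks that $QM^*=M^TQ$. Furthermore,
$$B_1^{-6}=\begin{pmatrix}2&-2&-3\\-3&5&1\\1&-4&4\end{pmatrix},\qquad
(B_1^*)^6=\begin{pmatrix}4&6&7\\7&11&13\\13&20&24\end{pmatrix},$$
and each entry on the left has absolute value at most half the corresponding entry on the right. So, for $w=M_1\dots M_n$, the absolute values of the entries of $R_w^{-1}$ are bounded by the entries of
$2^{-k}M_n^*\cdots M_1^*=2^{-k}Q^{-1}R_w^TQ$.
\end{proof}

\subsection{The coding}
\begin{lemma}\label{coding}
For every $\omega\in\Omega$, the images under $R_n$ of the cone of sorted vectors decrease to a ray, spanned by a vector $\lambda(\omega)$ of norm one. If $B_1^6$ occurs infinitely often in $\omega$, then the coordinates of $\lambda(\omega)$ are rationally independent.
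\end{lemma}

\begin{proof}
The vector product satisfies $|R_np\times R_nq|=O(\|R_n^{-1}\|\,|p|\,|q|)$. For sorted unit vectors $p,q$, this is $O(\|R_n\|)$ by Lemma \ref{cancel}, while $|R_np|$ and $|R_nq|$ are comparable to $\|R_n\|\ge(4/3)^n$. So the nested cones shrink to a ray.

Let $\lambda=\lambda(\omega)$. The vector $R_n^{-1}\lambda$ is sorted, so its norm is at most $6/\|R_n\|$. Hence each column of $R_n$ lies within $O(\|R_n^{-1}\|/\|R_n\|)$ of the line $\R\lambda$. Under our hypothesis this tends to zero. An integer vector orthogonal to $\lambda$ is then orthogonal to all columns of $R_n$ for large $n$, so it vanishes.
\end{proof}

The vector $\lambda(\omega)$ is proportional to $\omega_1\lambda(\sigma\omega)$. By \eqref{inv}, it belongs to the Rauzy gasket, and when its coordinates are rationally independent the generating algorithm sends it to $\lambda(\sigma\omega)$. Conversely, the algorithm assigns a sequence $\omega$ to each rationally independent point of the gasket. We transport measures from $\Omega$ to the gasket by this coding.

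\subsection{The Rauzy induction}
\begin{lemma}\label{step}
Let $T=\rho\phi$ be an Arnoux--Rauzy map with $a>b+c$. Remove from $\cC$ the arc $\rho(I_2\cup I_3)$, which is the central part of $I_1$, and close the gap. Call the new circle $\cC'$, and let $I_1'$ be what is left of $I_1$.

Then the first return map of $T$ to $\cC'$ is the Arnoux--Rauzy map $T'=\rho'\phi'$ with arcs $I_1',I_2,I_3$ and parameters $(a-b-c,b,c)$. It equals $T$ on $I_1'$ and $T^2$ on $I_2\cup I_3$. Moreover, $\rho'=\rho T^{-1}$ and $T^{-1}\cC'=I_1$.
\end{lemma}

\begin{proof}
We have $\cC'=\rho(I_1)$, and $\phi$ is the half-turn of $I_1$ closed up into a circle. So $\rho'=\rho\phi\rho=\rho T^{-1}$ and $T^{-1}\cC'=I_1$. The halves of $I_1'$ are the two ends of $I_1$, and $\rho$ exchanges them. Hence $\phi'=\rho$ on $I_1'$, while $\phi'=\phi$ on $I_2\cup I_3$. It follows that $\rho'\phi'$ equals $T$ on $I_1'$ and $T^2$ on $I_2\cup I_3$. Finally, $T(I_2\cup I_3)=\cC\setminus\cC'$, so this is the first return map.
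\end{proof}

Let $\lambda=\lambda(\omega)$ have rationally independent coordinates. For each letter $A_m$ or $B_m$ of $\omega$, apply Lemma \ref{step} $m$ times and renumber the arcs by decreasing length. After $n$ letters we obtain a subset $\cC_n\subset\cC$, with arcs $I_i^{(n)}$, carrying an Arnoux--Rauzy map $T_n=\rho_n\phi_n$ with parameters $\ell^{(n)}=R_n^{-1}\lambda$.

\begin{lemma}\label{towers}
(i) The map $T_n$ is the first return map of $T$ to $\cC_n$. The $T_n$-orbit of a point of $I_j^{(n+k)}$, up to but excluding its return to $\cC_{n+k}$, visits $I_i^{(n)}$ exactly $(R_n^{-1}R_{n+k})_{ij}$ times. These orbit segments cover $\cC_n$. In particular, the return times of $T$ to $\cC_n$ are the column sums of $R_n$.

(ii) For $y\in I_i^{(n)}$,
$$D(y,\phi_ny)=|i\text{-th row of }R_n^{-1}|+O(1),\qquad D(y,T_ny)=O(\|R_n^{-1}\|).$$

(iii) On $\cC_n$ we have $\rho_n=\rho T^{-k_n}$, where $0\le k_n\le\frac32\|R_n\|$.
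\end{lemma}

\begin{proof}
(i) In Lemma \ref{step}, the visit counts form the matrix with columns $(1,0,0)$, $(1,1,0)$, $(1,0,1)$, and the segments cover $\cC$. Its $m$-th power, with the columns renumbered, is $A_m$ or $B_m$. Visit counts multiply under iteration.

(ii) Each step only removes the central part of an arc. So $I_i^{(n)}$ consists of the two end segments, each of length $\ell_i^{(n)}$, of an original arc of length $2l$, where $l\in\{a,b,c\}$. Thus $\phi_n$ moves its points by $\pm(2l-\ell_i^{(n)})$ modulo $2$. The map $\rho_n$ moves a point by $|\ell^{(n)}|$ plus the lengths of the gaps it crosses. There are three gaps, with lengths of the form $2l-2\ell_j^{(n)}$. Since $\ell^{(n)}=R_n^{-1}\lambda$, both claims follow.

(iii) Suppose that at some stage the half-turn is $\rho T^{-k}$ and the return time on the longest arc is $\tau$. By Lemma \ref{step}, the next half-turn is $\rho T^{-k-\tau}$, and the sum of the three return times increases by $2\tau$. So $2k_n$ is at most the sum of the column sums of $R_n$.
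\end{proof}

\section{The suspension flow and its measure of maximal entropy}\label{s4}
In this section we prove Theorem \ref{main}(a).

\subsection{The roof function}
The flow is the suspension of $\sigma$ under the logarithm of the rescaling factor,
$$r(\omega)=\log|\omega_1\lambda(\sigma\omega)|\ge\log\tfrac43.$$
By Lemma \ref{norms},
\begin{equation}\label{roof}
\sum_{k<n}r(\sigma^k\omega)=\log|R_n\lambda(\sigma^n\omega)|=\log\|R_n\|+O(1).
\end{equation}
The invariant probability measures of the flow correspond to the $\sigma$-invariant probability measures $\nu$ with $\int r\,d\nu<\infty$. By Abramov's formula \cite{Ab}, the entropy of the flow is then $h(\nu)/\int r\,d\nu$, where $h(\nu)$ is the entropy of $\sigma$.

\begin{lemma}\label{erg}
Admissible measures are ergodic.
\end{lemma}

\begin{proof}
If $G$ is an invariant set, \eqref{qb} gives $\mu(G'\cap G)\ge K^{-1}\mu(G')\mu(G)$ for all cylinders $G'$, hence for all Borel sets $G'$. Take $G'=\Omega\setminus G$.
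\end{proof}

\subsection{Existence and uniqueness}
\begin{proposition}\label{mme}
There are $\kappa>1$ and an admissible measure $\mu$ with $\mu[w]\asymp\|R_w\|^{-\kappa}$. It is the unique maximizer of $h(\nu)/\int r\,d\nu$.
\end{proposition}

\begin{proof}
Let $Z_n(s)=\sum_w\|R_w\|^{-s}$, the sum being over words of length $n$. Then $Z_1(s)=2\sum_{m\ge1}(m+1)^{-s}$, and Lemma \ref{norms} gives $Z_nZ_k\le Z_{n+k}\le12^sZ_nZ_k$. So for $s>1$ the limit $P(s)=\lim\frac1n\log Z_n(s)$ exists and is finite, and
$$12^{-s}e^{nP(s)}\le Z_n(s)\le e^{nP(s)}.$$
The function $P$ is convex, hence continuous. It tends to $+\infty$ as $s\to1$, because $P\ge\log Z_1$. Also $P(s+1)\le P(s)-\log\frac43$. Therefore $P(\kappa)=0$ for some $\kappa>1$, and $Z_n(\kappa)\asymp1$.

Choose a word $w$ of length $2N$ with probability proportional to $\|R_w\|^{-\kappa}$, and a position uniformly in $\{1,\dots,N\}$. For a word $v$ of length less than $N$, let $\mu_N[v]$ be the probability that $v$ occurs in $w$ at that position. By Lemma \ref{norms}, $\mu_N[v]\asymp\|R_v\|^{-\kappa}$ uniformly in $N$ and $v$. Summing over letters $M$, we have
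$$\sum_M\mu_N[vM]=\mu_N[v],\qquad\Big|\sum_M\mu_N[Mv]-\mu_N[v]\Big|\le\frac1N.$$
Pass to a subsequence along which every $\mu_N[v]$ converges. By dominated convergence, the limit is an invariant probability measure $\mu$ with $\mu[v]\asymp\|R_v\|^{-\kappa}$. It is admissible, by Lemma \ref{norms} and because $\kappa>1$.

Now let $\nu$ be invariant with $\int r\,d\nu<\infty$, and let $H_n(\nu)$ be the entropy of the partition into cylinders of length $n$. By \eqref{roof},
$$0\le\sum_w\nu[w]\log\frac{\nu[w]}{\mu[w]}=n\kappa\int r\,d\nu-H_n(\nu)+O(1).$$
Dividing by $n$ gives $h(\nu)\le\kappa\int r\,d\nu$, with equality for $\nu=\mu$. If equality holds for $\nu$, then the sums above are bounded, since $H_n(\nu)\ge nh(\nu)$. The densities $\nu[w]/\mu[w]$ are then uniformly integrable, so $\nu\ll\mu$. By Lemma \ref{erg}, $\nu=\mu$.
\end{proof}

\begin{remark}
The flow in \cite{AHS} remembers the labels of the three lengths, which gives a six-to-one cover of ours, and it keeps only the orbits that return to a fixed cylinder. Invariant measures lift to a finite cover with the same entropy, and for the lift of $\mu$ almost every orbit does return. So the measure of maximal entropy of \cite{AHS} projects to the one constructed here.
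\end{remark}

\section{Lyapunov exponents and the diffusion rate}\label{s5}
Let $\mu$ be admissible. By Kingman's subadditive ergodic theorem \cite{K}, there are constants $\chi_+,\chi_-$ such that
$$\tfrac1n\log\|R_n\|\to\chi_+,\qquad\tfrac1n\log\|R_n^{-1}\|\to\chi_-$$
almost everywhere and in $L^1$. Both are positive, since $(4/3)^n\le\|R_n\|=O(\|R_n^{-1}\|^2)$. In the notation of \cite{AHS} they are $\lambda_1$ and $-\lambda_3$.

\begin{theorem}\label{rate}
For $\mu$-almost every $\omega$, the coordinates of $\lambda(\omega)$ are rationally independent, and for every $y\in\cC$
$$\limsup_{j\to\infty}\frac{\log D(y,T^jy)}{\log j}=\frac{\chi_-}{\chi_+}.$$
\end{theorem}

\begin{proof}
By Birkhoff's theorem, almost surely $\log\|\omega_n\|=o(n)$ and $B_1^6$ occurs infinitely often. Lemma \ref{coding} gives the rational independence.

\emph{Upper bound.} Let $y_n$ be the first point of the forward orbit of $y$ that lies in $\cC_n$. By Lemma \ref{towers}(i), one passes from $y_k$ to $y_{k+1}$ in at most $\|\omega_{k+1}\|$ steps of $T_k$. By Lemma \ref{towers}(ii), uniformly in $y$,
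$$D(y,y_n)=O\Big(\sum_{k<n}\|\omega_{k+1}\|\,\|R_k^{-1}\|\Big)\le e^{n\chi_-+o(n)}.$$
Given $j$, take the least $n$ with $\|R_{n-1}\|>2j$, so that $n\chi_+\sim\log j$. By Lemma \ref{norms}, all return times to $\cC_n$ exceed $j$. Hence, for $y'=T^jy$, the point $y'_n$ is $y_n$ or $T_ny_n$. The triangle inequality gives $D(y,y')\le e^{n\chi_-+o(n)}$.

\emph{Lower bound.} Take one of the infinitely many $n$ for which $\omega_{n+1}=\omega_{n+2}=\omega_{n+3}=B_1$, and put $N=\|R_n\|$. The matrix $B_1^3$ has positive entries and norm $7$. By Lemma \ref{towers}(i), any $14N$ consecutive points of a $T$-orbit therefore visit all three arcs of $\cC_n$.

Let $i$ be the index of a row of $R_n^{-1}$ with largest norm, and choose $j\in[2N,16N]$ with $y'=T^jy\in I_i^{(n)}$. By Lemma \ref{towers}(i) and (iii),
$$\phi_ny'=\rho_nT_ny'=\rho T^{j'}y\qquad\text{for some }j'\in[N/2,17N].$$
Lemma \ref{towers}(ii) now gives
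$$D(y,T^jy)+D(y,T^{j'}y)\ge D(y',\phi_ny')-3\ge\tfrac13\|R_n^{-1}\|-O(1).$$
Since $j$ and $j'$ are both comparable to $\|R_n\|$, the lower bound follows.
\end{proof}

\begin{remark}
The same proof applies to the constant sequence $B_1B_1\dots$, which is the Arnoux--Yoccoz parameter. There the rate is exactly $\frac12$, because $B_1$ has two non-real eigenvalues. So invariance and ergodicity of $\mu$ alone do not imply the strict lower estimate.
\end{remark}

\section{Final estimates}\label{s6}
It remains to prove that $\frac12\chi_+<\chi_-<\chi_+$ for every admissible $\mu$.

\subsection{The Pisot property}
\begin{proposition}\label{pisot}
We have $\chi_-<\chi_+$.
\end{proposition}

\begin{proof}
By Birkhoff's theorem, $\omega_1\dots\omega_n$ almost surely contains at least $\frac n6\mu[B_1^6]-o(n)$ disjoint copies of $B_1^6$. Lemma \ref{cancel} gives $\chi_-\le\chi_+-\frac{\log2}6\,\mu[B_1^6]$.
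\end{proof}

\subsection{The gap between the two smaller exponents}
Let $V,\xi,X$ be random variables with values in standard Borel spaces and joint law $\PP$. Let $\PP'$ be the law with the same $(V,X)$ and $(\xi,X)$ marginals under which $V$ and $\xi$ are independent given $X$. The \emph{conditional mutual information} $I(V;\xi\mid X)$ is the relative entropy of $\PP$ with respect to $\PP'$. We need three textbook facts (see \cite{G}).
\begin{itemize}
\item[(I1)] If the law of $\xi$ given $(V,X)$ has density at most $f(V,X)$ with respect to a fixed probability measure, then $I(V;\xi\mid X)\le\E\log f$.
\item[(I2)] The chain rule: $I((W,V);\xi\mid X)=I(V;\xi\mid X)+I(W;\xi\mid V,X)$.
\item[(I3)] Pinsker's inequality: $I(V;\xi\mid X)\ge2(\E F-\E'F)^2$ for every function $F(V,\xi,X)$ with values in $[0,1]$.
\end{itemize}

\begin{proposition}\label{gap}
We have $2\chi_->\chi_+$.
\end{proposition}

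\begin{proof}
We push a random direction forward by the cocycle and measure how much it reveals about the letters. This information grows at rate at most $2\chi_--\chi_+$, yet every four letters add a definite amount to it.

\emph{Step 1: a random direction.} Let $E$ be the plane $p_1+p_2+p_3=0$, and let $\pi_\omega:\R^3\to E$ be the projection along $\lambda(\omega)$. The maps
$$g_n(\omega)=\pi_{\sigma^n\omega}R_n^{-1}\big|_E$$
form a cocycle, because $R_n^{-1}$ sends the kernel of $\pi_\omega$ to that of $\pi_{\sigma^n\omega}$. More precisely, it sends $\lambda(\omega)$ to $\lambda(\sigma^n\omega)/|R_n\lambda(\sigma^n\omega)|$. As $\det R_n=\pm1$, we get
$$|\det g_n|=|R_n\lambda(\sigma^n\omega)|\ge\tfrac16\|R_n\|,\qquad\|g_n\|=O(\|R_n^{-1}\|).$$

Choose $\omega$ according to $\mu$ and, independently, a uniformly distributed line $\xi_0$ in $E$. Put
$$\xi_n=g_n(\omega)\xi_0,\qquad J_n=I(\omega_1\dots\omega_n;\xi_n\mid\sigma^n\omega).$$
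A linear automorphism $g$ of $E$ sends the uniform measure on lines to a measure with density $O(\|g\|^2/|\det g|)$. So (I1) gives
\begin{equation}\label{Jup}
J_n\le\E\log\frac{\|R_n^{-1}\|^2}{\|R_n\|}+O(1)=n(2\chi_--\chi_+)+o(n).
\end{equation}

Write $V=\omega_{n+1}\dots\omega_{n+4}$, $X=\sigma^{n+4}\omega$ and $\xi=\xi_{n+4}$. Given $(V,X)=\sigma^n\omega$, the lines $\xi$ and $\xi_n$ determine each other. So (I2) gives
\begin{equation}\label{Jadd}
J_{n+4}=J_n+I(V;\xi\mid X).
\end{equation}
By \eqref{Jup} and \eqref{Jadd}, it suffices to bound $I(V;\xi\mid X)$ below by a positive constant independent of $n$.

\emph{Step 2: words that steer the direction.} Let $u_1=A_1A_1$, $u_2=A_2A_1$ and $u_3=B_1A_1$. By \eqref{inv}, the sum of the last two coordinates of $R_{u_k}^{-1}p$ is, for $k=1,2,3$,
$$-p_1+2p_2+p_3,\qquad-p_1+3p_2+2p_3,\qquad p_2-p_3.$$
These linear forms are independent. So there is $\delta>0$ such that, for every $p\ne0$, one of the vectors $p'=R_{u_k}^{-1}p$ satisfies $|p_2'+p_3'|\ge\delta|p'|$. As $m\to\infty$, the line through $A_m^{-1}p'$ tends to the line through $(0,1,0)$, uniformly over such $p'$. The matrix $A_i^{-1}$ sends $(0,1,0)$ to $q_i=(1,-i,0)$.

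Fix an integer $N\ge8K^3$. For almost every $X$ the last coordinate of $\lambda(X)$ is positive, so $\pi_X$ is injective on the plane $p_3=0$. The lines through $\pi_Xq_1,\dots,\pi_Xq_N$ are then distinct. Let $S_i(X)$ be the set of lines in $E$ strictly closer to the $i$-th of them than to the others. These $N$ sets are open and disjoint.

Consider the words $v_{k,i}=u_kA_mA_i$ for $k\le3$ and $i\le N$. For almost every $X$, we have shown that the following holds once $m$ is large enough:
\begin{equation}\label{steer}
\begin{gathered}
\text{for every line }p\subset\R^3\text{ and every }i\le N,\\
\text{there is }k\text{ with }\pi_XR_{v_{k,i}}^{-1}p\in S_i(X).
\end{gathered}
\end{equation}
Fix $m$ so that \eqref{steer} holds on a set of $X$ of measure at least $\frac12$.

\emph{Step 3: the test.} Put
$$F=\sum_{k,i}\frac{\mathbf 1\{V=v_{k,i},\ \xi\in S_i(X)\}}{\mu[v_{k,i}]}.$$
Then $0\le F\le C:=\max_{k,i}1/\mu[v_{k,i}]$, and $C$ does not depend on $n$.

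We have $\xi=\pi_XR_V^{-1}p$, where the line $p=R_n^{-1}\xi_0$ depends only on $\xi_0$ and $\omega_1\dots\omega_n$. By \eqref{qb}, the law of $(p,V,X)$ is at least $K^{-2}$ times the product of its three marginals. Under that product, \eqref{steer} shows that each $i$ contributes at least $\frac12$ to the mean of $F$. Hence
$$\E F\ge\frac N{2K^2}\ge4K.$$
On the other hand, \eqref{qb} gives $\PP(V=v\mid X)\le K\mu[v]$. Since the sets $S_i(X)$ are disjoint,
$$\E'F\le K\,\E\sum_{k,i}\PP(\xi\in S_i(X)\mid X)\le3K.$$
Applying (I3) to $F/C$, we obtain $I(V;\xi\mid X)\ge2/C^2$ for every $n$.
\end{proof}

Theorem \ref{main}(a) is Proposition \ref{mme}. Corollary \ref{dist} and Theorem \ref{rate} show that the diffusion rate is $\theta=\chi_-/\chi_+$, and Propositions \ref{pisot} and \ref{gap} give $\frac12<\theta<1$. This proves Theorem \ref{main}(b).

\end{document}
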